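\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title[Polynomial convexity of three totally real planes]{On the absence of an algebraic criterion for the polynomial convexity of three totally real planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weinstock characterized, by an eigenvalue condition, the pairs of transverse totally real planes in $\C^2$ whose union is locally polynomially convex. We prove that no criterion of this kind exists for three planes. The triples with locally polynomially convex union do not form a semialgebraic set, even after modification on a set of measure zero. The proof computes, to first order, the boundary of this set in a family obtained by doubling one plane of a non-convex pair. The boundary involves the function $\arcsin$. The same family contains non-convex triples which bound no Riemann surface of finite type, so the geometric form of Weinstock's theorem does not extend either.
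\end{abstract}

\maketitle

\section*{Introduction}
We study the polynomial convexity of unions of totally real planes through the origin. Except in one corollary, the ambient space is $\C^2$.

Let $K\subset\C^n$ be compact. It is \emph{polynomially convex} if for every $z\notin K$ there is a polynomial $p$ with $|p(z)|>\max_K|p|$. It is \emph{rationally convex} if for every $z\notin K$ there is a polynomial which vanishes at $z$ and has no zero on $K$. Let $\Pol(K)$ be the closure of the polynomials in the algebra $\Con(K)$ of continuous functions. The equality $\Pol(K)=\Con(K)$ implies polynomial convexity, which implies rational convexity.

A real linear subspace of $\C^n$ is \emph{totally real} if it contains no complex line. Given finitely many such subspaces, we write $X$ for their union and $K$ for the intersection of $X$ with the closed unit ball. We call the family \emph{convex} if $K$ is polynomially convex. Since $X$ is a cone, this means that $X$ is locally polynomially convex at $0$. For two subspaces there is a complete answer.

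\begin{thm}[Weinstock \cite{W}]\label{weinstock}
Two transverse totally real subspaces of dimension $n$ in $\C^n$ can be written, in suitable linear coordinates, as $\R^n$ and $(A+i)\R^n$ with $A$ a real matrix. The pair is convex if and only if $A$ has no purely imaginary eigenvalue of modulus greater than $1$. If it is not convex, then its union bounds an analytic annulus.
\end{thm}

The problem of extending this characterization to more than two subspaces has remained open, already for three planes $\R^2$, $(A_1+i)\R^2$, $(A_2+i)\R^2$ in $\C^2$; see the introduction of \cite{G1}. One reason for its interest is that such unions arise as proper preimages of surfaces with a complex tangency \cite{FS,T1,G2}. Thomas found a non-convex triple whose three pairs are convex \cite{T1}, and he also gave examples of convex triples \cite{T2}. Gorai \cite{G1} settled the case $\det[A_1,A_2]=0$ and found open sets of convex triples. Further sufficient conditions are due to Gorai \cite{G2} and, most recently, to Alagandala and Gorai \cite{AG}.

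Weinstock's condition and the conditions of \cite{G1,G2,AG} are \emph{semialgebraic}: they are finite Boolean combinations of polynomial inequalities in the entries of the matrices. By the Tarski--Seidenberg theorem \cite{BCR}, quantifiers over finitely many real variables do not lead out of this class. It therefore includes algebraic conditions on eigenvalues and on normal forms.

We show that \emph{no semialgebraic condition characterizes the convex triples, even if a null set of exceptions is allowed} (Corollary \ref{main}). Thus the three plane problem has no solution of Weinstock's type. To prove this we construct triples depending on two real numbers $a,b$ and a small parameter $\e$. For $0<|b-a|<1$ and $\e\to0$, they are convex or non-convex according as $|a+b|$ is greater or smaller than
\[
\frac2\pi\Big(\sqrt{1-(b-a)^2}+(b-a)\arcsin(b-a)\Big).
\]
We do not claim a transcendental criterion valid for all triples. Results of the same negative kind are known for other problems, for instance Arnold's on Lyapunov stability \cite{A} and that of Blondel and Gevers on the simultaneous stabilization of three linear systems \cite{BG}.

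\bigskip

The sections are arranged as follows.

In \S\ref{circles} we represent a plane by a circle carrying an angle function, define our family of triples and expand it to first order.

In \S\ref{convex} we prove convexity on one side of the threshold. We use Kallin's separation method, with a rational separating function.

The main results are in \S\ref{three}. On the other side of the threshold we attach an analytic disc to the three planes. It is assembled from an infinite tree of strips, and its boundary changes plane infinitely often.

In \S\ref{comments} we pass to $\C^n$. We also show that the infinite construction is needed: some of our non-convex triples bound no annulus, and no other surface of finite type.

The Appendix proves the special case of Theorem \ref{weinstock} that we use.

\section{Planes and circles}\label{circles}
For $\lambda,\mu\in\C$ with $\lambda\ne0$, consider the totally real plane
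\[
P(\lambda,\mu)=\{(z_1,z_2):z_2=\lambda\bar z_1+\mu z_1\}.
\]
Put $w=z_2/z_1$ and $Q=z_1z_2$. For $z_1\neq0$ the equation of the plane reads $z_1^2(w-\mu)=\lambda|z_1|^2$. Hence $w$ maps $P(\lambda,\mu)\setminus\{0\}$ onto the circle $|w-\mu|=|\lambda|$, which we call the circle of the plane. If $|\mu|<|\lambda|$, then a point $z\ne0$ belongs to the plane if and only if
\begin{equation}\label{member}
Q\ne0,\qquad |w-\mu|=|\lambda|,\qquad \lambda^{-1}Q\,(1-\mu/w)>0 .
\end{equation}

We need a variant of Kallin's lemma (cf. \cite[Th. 1.6.19]{S}).

\begin{lem}\label{kallin}
Let $K=K_0\cup K'$, where $K_0,K'\subset\C^n$ are compact, $K_0$ lies in a totally real subspace, $0\in K'$ and $\Pol(K')=\Con(K')$. Suppose that $F\in\Pol(K)$ is positive on $K_0\setminus\{0\}$ and maps $K'$ into a closed convex cone $\Lambda\subset\C$ with $1\notin\Lambda$. Then $\Pol(K)=\Con(K)$.
\end{lem}

\begin{proof}
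The compact set $Y=(\Lambda\cup[0,\infty))\cap\{|t|\le\max|F|\}$ is star-shaped, so its complement is connected. Define $\chi_k$ on $Y$ by $\chi_k=0$ on $\Lambda$ and $\chi_k(t)=\min(kt,1)$ for $t\geq0$. By Mergelyan's theorem, $\chi_k\circ F\in\Pol(K)$. These functions converge boundedly to the indicator function of $K_0\setminus\{0\}$.

Let $\nu$ be a measure on $K$ which annihilates the polynomials. Its restriction to $K_0\setminus\{0\}$ then annihilates them too, so it vanishes by the Weierstrass theorem. Thus $\nu$ is carried by $K'$, and $\nu=0$.
\end{proof}

The next lemma is essentially contained in Weinstock's work. It is proved in the Appendix.

\begin{lem}\label{pair}
Suppose that the circles of $P(\lambda,\mu)$ and $P(\lambda',\mu')$ are disjoint. In suitable linear coordinates the planes become $P(\tilde\lambda,0)$ and $P(\tilde\lambda',0)$, where
\[
\arg(\tilde\lambda'/\tilde\lambda)\equiv\arg(\lambda'/\lambda)\pmod\pi .
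\]
If $\lambda'/\lambda\notin\R$, then the polynomials are dense in the continuous functions on every compact subset of the union of the two planes.
\end{lem}

Now fix $0<r<1$, $d>1$ and $a,b\in\R$. For $\e>0$ let $P_j=P(\lambda_j,\mu_j)$, where
\begin{equation}\label{family}
\begin{aligned}
\lambda_0&=r,&\qquad \lambda_1&=\frac{2+i\e a}{2-i\e a},&\qquad \lambda_2&=1+\e d+i\e b,\\
\mu_0&=0,& \mu_1&=0,& \mu_2&=\e .
\end{aligned}
\end{equation}
Their circles $\Gamma_0,\Gamma_1,\Gamma_2$ are disjoint and nested in this order, so the planes are pairwise transverse. As $\e\to0$, both $P_1$ and $P_2$ tend to $P(1,0)$, which forms a non-convex pair with $P_0$.

From now on $\e$ is small. The positive constants $c,C$ and the constants implied by $O(\cdot)$ may depend on $r,d,a,b$, but not on $\e$.

Write $w=e^{-i\zeta}$ with $\zeta=x+iy$, and put $\ell=\log(1/r)$. The three circles lift to the curves
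\[
L_0=\{y=-\ell\},\qquad L_1=\{y=0\},\qquad L_2=\{y=h(x)\},
\]
where $h$ is $2\pi$-periodic and
\begin{equation}\label{height}
h(x)=\e(d+\cos x)+O(\e^2).
\end{equation}
Set $G_j(\zeta)=i\arg\lambda_j-\log(1-\mu_je^{i\zeta})$, with principal values. By \eqref{member}, for points with $Q\neq0$,
\begin{equation}\label{member2}
z\in P_j\iff \zeta\in L_j\ \text{ and }\ \arg Q\equiv\Im G_j(\zeta)\pmod{2\pi}.
\end{equation}
On the respective curves $L_j$ we have
\begin{equation}\label{angles}
\Im G_0=0,\quad \Im G_1=\e a+O(\e^2),\quad \Im G_2=\e(b+\sin x)+O(\e^2).
\end{equation}

\medskip
A Riemann surface lying over the annulus $r<|w|<1$ can end, at each point of the outer circle, on $P_1$ or on the nearby plane $P_2$. It therefore has a choice between the angles $\e a$ and $\e(b+\sin x)$. The extreme mean values that it can achieve are $\e m_-$ and $\e m_+$, where
\begin{align*}
m_-&=\frac1{2\pi}\int_0^{2\pi}\min(a,b+\sin x)\,dx,\\
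m_+&=\frac1{2\pi}\int_0^{2\pi}\max(a,b+\sin x)\,dx .
\end{align*}
For $|t|<1$ put
\[
\Phi(t)=\frac1{2\pi}\int_0^{2\pi}|t+\sin x|\,dx=\frac2\pi\Big(\sqrt{1-t^2}+t\arcsin t\Big).
\]
Then, for $|b-a|<1$,
\begin{equation}\label{means}
2m_\pm=a+b\pm\Phi(b-a).
\end{equation}

\section{The convex case}\label{convex}

\begin{prop}\label{convexprop}
Suppose that $0<|b-a|<1$ and $|a+b|>\Phi(b-a)$. Then, for all sufficiently small $\e$, the triple \eqref{family} satisfies $\Pol(K)=\Con(K)$. In particular it is convex.
\end{prop}

\begin{proof}
We first show that $Qw^k$, extended by $0$ at the origin, belongs to $\Pol(K)$ for every $k\in\Z$. On $K$ we have $|Q|\ge c|z|^2$, and $\Re Q\ge0$ by \eqref{angles}. By Runge's theorem, $(Q+t)^{-1}\in\Pol(K)$ for $t>0$. Let $k\ge1$. The functions $z_2^{2k}(Q+t)^{1-k}$ are bounded on $K$ by a constant multiple of $|z|^2$, uniformly in $t$. As $t\to0$ they therefore converge uniformly to $z_2^{2k}Q^{1-k}=Qw^k$. For negative powers of $w$, use $z_1$ in place of $z_2$.

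By \eqref{means}, either $m_->0$ or $m_+<0$. Suppose that $m_->0$. Choose a real trigonometric polynomial $\phi$ of mean zero such that
\[
\min(a,b+\sin x)+\phi(x)\ge m_-/2\qquad(x\in\R),
\]
and consider the Laurent polynomial
\[
H(w)=2i\sum_{n\ne0}\frac{\widehat\phi(n)}{1-e^{2n\ell}}\,w^{-n}.
\]
It does not depend on $\e$, and
\[
\Im H(e^{-i\zeta})=\sum_{n\ne0}\widehat\phi(n)\,\frac{\sinh n(y+\ell)}{\sinh n\ell}\,e^{inx}.
\]
So $\Im H$ equals $0$ on $L_0$, $\phi(x)$ on $L_1$, and $\phi(x)+O(\e)$ on $L_2$.

The function $F=Q\,(1+\e H(w))$ belongs to $\Pol(K)$. For small $\e$ it is positive on $P_0\setminus\{0\}$. By \eqref{angles}, its argument on $(P_1\cup P_2)\setminus\{0\}$ lies in $[\e m_-/4,\,1]$. Since $a\ne b$, the quotient $\lambda_2/\lambda_1$ is not real, so Lemma \ref{pair} applies to $P_1\cup P_2$. Lemma \ref{kallin} now gives $\Pol(K)=\Con(K)$.

If $m_+<0$, choose $\phi$ with $\max(a,b+\sin x)+\phi(x)\le m_+/2$. The argument of $F$ on $(P_1\cup P_2)\setminus\{0\}$ then lies in $[-1,\,\e m_+/4]$, and we conclude in the same way.
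\end{proof}

\section{Discs attached to three planes}\label{three}
We now show that the bound in Proposition \ref{convexprop} is sharp. Let $\D$ be the unit disc and $\T$ its boundary.

\begin{thm}\label{disc}
Suppose that $|b-a|<1$ and $|a+b|<\Phi(b-a)$. Then, for all sufficiently small $\e$, there is a continuous map $f:\overline\D\to\C^2$, holomorphic in $\D$, such that
\[
f(\T)\subset K\qquad\text{and}\qquad f(\D)\not\subset X .
\]
Consequently $K$ is not rationally convex, and the triple \eqref{family} is not convex.
\end{thm}

We first deduce the main result. Let $\mathscr M$ be the set of all triples of totally real planes in $\C^2$. It is an open semialgebraic subset of a product of three real Grassmannians.

\begin{cor}\label{main}
There is no semialgebraic subset of $\mathscr M$ which differs from the set of convex triples by a set of measure zero. The same holds for the set of triples with $K$ rationally convex, and for the set of triples with $\Pol(K)=\Con(K)$.
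\end{cor}

\begin{proof}
Proposition \ref{convexprop} and Theorem \ref{disc} decide the three properties in the same way, and their conclusions persist under linear changes of coordinates. So it suffices to treat convexity. Suppose that $\mathscr S\subset\mathscr M$ is semialgebraic and agrees with the set of convex triples outside a null set.

Consider the real analytic map
\[
\Psi(T,r,d,a,b,\e)=(TP_0,TP_1,TP_2)
\]
on the connected manifold $GL_2(\C)\times(0,1)\times(1,\infty)\times\R^2\times(0,\infty)$. Its image contains every triple sufficiently close to a given triple \eqref{family}. Indeed, a linear map close to the identity makes the first two circles of such a triple concentric with centre $0$. Next, the matrix $\operatorname{diag}(s,t)$ takes $P(\lambda,\mu)$ to $P(\lambda t/\bar s,\mu t/s)$. With $s,t$ close to $1$ we can therefore arrange that $\lambda_0>0$, $|\lambda_1|=1$ and $\mu_2>0$. The triple then has the form \eqref{family}.

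By Sard's theorem $\Psi$ is a submersion somewhere, and by analyticity it is one almost everywhere. Hence preimages of null sets are null. By Fubini's theorem we can fix $T,r,d$ so that the set
\[
S=\{(a,b,\e):\Psi(T,r,d,a,b,\e)\in\mathscr S\}
\]
agrees, outside a null set, with the set of $(a,b,\e)$ for which \eqref{family} is convex. Since \eqref{family} is rational in $a,b,\e$, the set $S$ is semialgebraic. By the Tarski--Seidenberg theorem, so is
\[
S_0=\{(a,b):(a,b,\e)\in S\text{ for all sufficiently small }\e>0\}.
\]

For each $(a,b)$, the set $\{\e:(a,b,\e)\in S\}$ is a finite union of points and intervals. For almost every $(a,b)$ it agrees almost everywhere with the set of $\e$ for which the triple is convex. Thus, in the strip $|b-a|<1$, the set $S_0$ contains almost every point with $|a+b|>\Phi(b-a)$ and almost no point with $|a+b|<\Phi(b-a)$. It follows that the arc
\[
a+b=\Phi(b-a),\qquad |b-a|<1,
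\]
lies in the boundary of $S_0$. The boundary of a semialgebraic subset of the plane lies in the zero set of a non-zero polynomial. Hence $\Phi$ is an algebraic function, and so is $\Phi'=\frac2\pi\arcsin$. This is false.
\end{proof}

\begin{rem}
By Theorem \ref{weinstock}, almost every triple is pairwise transverse and has three convex pairs. So the corollary remains true when these are standing assumptions, as they usually are in \cite{G1,G2,AG}. It also shows that the convex triples missed by any semialgebraic sufficient condition never form a null set.
\end{rem}

The idea of the proof of Theorem \ref{disc} is as follows. We build a Riemann surface over the $\zeta$-plane, with border over the curves $L_j$. By \eqref{member2}, $\arg Q$ is then given by a Dirichlet problem, and we must show that the conjugate function $\log|Q|$ tends to $-\infty$. Along a strip of width $\ell$, the mean slope of $\log|Q|$ is the mean of $\arg Q$ on the upper edge, divided by $\ell$. By switching between $P_1$ and $P_2$ we make this slope negative on the right and positive on the left. This resembles the worst case switching used for planar switched linear systems (see \cite{B}). The switches open narrow strips between $L_1$ and $L_2$. We place them so that $\log|Q|$ drops by a fixed amount in each narrow strip, and then we repeat the construction.

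\begin{proof}[Proof of Theorem \ref{disc}]
Put
\[
g(x)=b-a+\sin x,\qquad \kappa(x)=\frac{g(x)}{d+\cos x}.
\]
There are numbers $p<q<p+2\pi$ such that $g<0$ on $(p,q)$ and $g>0$ on $(q,p+2\pi)$. By \eqref{means},
\[
2\pi a+\int_p^qg=2\pi m_-<0<2\pi m_+=2\pi a+\int_q^{p+2\pi}g .
\]
Fix $0<\delta<1$ with $2\delta<\min(q-p,\,p+2\pi-q)$, so small that the intervals
\[
I_-=[p-\delta,\,q-\delta],\qquad I_+=[q+\delta,\,p+2\pi+\delta]
\]
satisfy
\begin{equation}\label{drift}
2\pi a+\int_{I_-}g<0<2\pi a+\int_{I_+}g .
\end{equation}
A \emph{translate} will mean a translate by an integer multiple of $2\pi$. If $[\alpha,\beta]$ is a translate of $I_-$ or of $I_+$, then
\begin{equation}\label{signs}
\kappa>0\ \text{ on }(\alpha-\delta,\alpha),\qquad \kappa<0\ \text{ on }(\beta,\beta+\delta).
\end{equation}
The integral of $|\kappa|$ over an interval in \eqref{signs} takes at most four values. Let $\eta>0$ be the least of them. Neither $\delta$ nor $\eta$ depends on $\e$.

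\step{Step 1: The surface.} Consider the wide and the narrow closed strips
\[
W=\{-\ell\le y\le0\},\qquad N=\{0\le y\le h(x)\}.
\]
We glue copies of them along compact intervals of the edge $y=0$, called \emph{windows}. Each copy has one window called its \emph{entrance}. Its other windows are its \emph{exits}, and they are determined by the entrance $[\alpha,\beta]$.
\begin{itemize}
\item For a copy of $W$, the exits are the translates of $I_-$ contained in $[\beta+1,\infty)$ and the translates of $I_+$ contained in $(-\infty,\alpha-1]$.
\item For a copy of $N$, the exits are the intervals $[\beta+\delta,\beta+2\pi]+2\pi k$ and $[\alpha-2\pi,\alpha-\delta]-2\pi k$, where $k=0,1,2,\dots$.
\end{itemize}
Start with one copy of $W$ and one copy of $N$, glued along the common entrance $I_-$. To each exit glue a new copy of the other strip, having this window as its entrance, and continue indefinitely. Call the resulting space $\overline\Sigma$.

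All windows have length between $\delta$ and $2\pi$, and two windows of the same copy are at least $\delta$ apart. The entrance of a copy of $N$ is always a translate of $I_-$ or $I_+$, so it satisfies \eqref{signs}.

The space $\overline\Sigma$ is a non-compact bordered Riemann surface. The function $\zeta$ is a local coordinate, except at the end points of the windows, which we call \emph{tips}. A neighbourhood of a tip $\zeta_0$ is a disc slit along a radius, and there $\sqrt{\zeta-\zeta_0}$ is a boundary coordinate. Each component of the border lies over one of the curves $L_j$.

The interior $\Sigma$ is simply connected, because the strips are glued along intervals according to a tree. It carries the bounded non-constant function $e^{-i\zeta}$. Hence there is a conformal map of $\Sigma$ onto $\D$. By reflection this map extends across the border with non-zero derivative. The extension is an open map of $\overline\Sigma$ into $\overline\D$. It is injective on the dense open set $\Sigma$, and therefore injective. We may thus identify $\overline\Sigma$ with $\D\cup E$, where $E$ is an open subset of $\T$.

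Let $v$ be the Poisson integral of the function which equals $\Im G_j$ on the part of $E$ over $L_j$, and $0$ on $\T\setminus E$. Then $v$ is continuous on $\overline\Sigma$, and $|v|\le C\e$. Let $G=u+iv$ be holomorphic on $\Sigma$. Reflection of $G-G_j$ shows that $G$ extends holomorphically across the border. The gradient estimate for bounded harmonic functions gives
\begin{equation}\label{gradient}
|\nabla u|=|\nabla v|\le C\e/\rho
\end{equation}
at the centre of every disc of radius $\rho$, in the coordinate $\zeta$, which is embedded in $\Sigma$.

Put $\tau=\e(d-1)/2$. For small $\e$ we have $\frac32\tau\le h\le(d+2)\e$. The \emph{axis} of a copy of $N$ is the line $y=\tau$, and the axis of a copy of $W$ is the line $y=-\ell/2$. In each copy, $x_*$ denotes the midpoint of the entrance. All the estimates below are uniform over the copies.

\step{Step 2: The narrow strips.} Fix a copy of $N$. Call the intervals between its consecutive windows \emph{gaps}. Let $x_0\in\R$ be at distance greater than $\sqrt\e$ from the tips of this copy. Define
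\[
\begin{array}{lll}
y_0=-\sqrt\e,& V(y)=\e(b+\sin x_0)&\text{if $x_0$ is in a window},\\[2pt]
y_0=0,& V(y)=\e a+\kappa(x_0)\,y&\text{if $x_0$ is in a gap}.
\end{array}
\]
The set $D=\{|x-x_0|\le\sqrt\e,\ y_0\le y\le h(x)\}$ is embedded in $\overline\Sigma$, and $|v-V|\le C\e$ on $D$. By \eqref{height} and \eqref{angles}, $|v-V|\le C\e^{3/2}$ on the upper side of $D$. In the case of a gap, this also holds on the lower side.

Put $Y=(d+2)\e-y$, so that $0\le Y\le2\sqrt\e$ on $D$. The harmonic function
\[
B=\frac{(x-x_0)^2-Y^2}{\e}+\frac{4Y}{\sqrt\e}
\]
satisfies $B\ge(x-x_0)^2/\e+2Y/\sqrt\e$ on $D$. So it is non-negative, and it is at least $1$ on the remaining sides of $D$. By the maximum principle, $|v-V|\le C\e^{3/2}+C\e B$ on $D$. In particular,
\[
|v-V|\le C\e^{3/2}\qquad\text{for }|x-x_0|\le\tau,\ \ 0\le y\le h(x).
\]
This has two consequences. First,
\begin{equation}\label{window}
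v(x_0,0)=\e\big(a+g(x_0)\big)+O(\e^{3/2})\qquad\text{if $x_0$ is in a window}.
\end{equation}
Second, apply the gradient estimate to $v-V$ on the disc of radius $\tau/2$ about $(x_0,\tau)$. Since $u_x=v_y$, we get
\[
u_x(x_0,\tau)=\kappa(x_0)\,1_{\rm gaps}(x_0)+O(\sqrt\e).
\]
For the values of $x_0$ within $\sqrt\e$ of a tip, \eqref{gradient} gives $|u_x(x_0,\tau)|\le C$. Integration yields, for all $x$,
\[
u(x,\tau)-u(x_*,\tau)=\int_{x_*}^x\kappa\,1_{\rm gaps}+O\big(\sqrt\e\,(1+|x-x_*|)\big).
\]

Let $k(x)$ be the number of complete gaps between $x_*$ and $x$. Then
\begin{equation}\label{count}
|x-x_*|\le2\pi(k(x)+1).
\end{equation}
By \eqref{signs} and periodicity, $\kappa$ is negative on the gaps to the right of $x_*$ and positive on those to the left. So each complete gap contributes at most $-\eta$ to the oriented integral, and an incomplete gap contributes at most $0$. Therefore
\begin{equation}\label{narrow}
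u(x,\tau)-u(x_*,\tau)\le-\eta\,k(x)+C\sqrt\e\,(k(x)+1).
\end{equation}
Note that $k(x)\ge1$ when $x$ lies in an exit.

\step{Step 3: The wide strips.} Fix a copy of $W$, and put $U(x)=\int_{-\ell}^0u(x,y)\,dy$. Since $v=0$ on the lower edge, Cauchy's theorem for $G$ on a rectangle gives
\[
U(x)-U(x_*)=\int_{x_*}^xv(t,0)\,dt .
\]
By \eqref{gradient},
\[
|u(x,y)-u(x,-\ell/2)|\le C\e\log\frac{\ell}{\min(-y,\,y+\ell)},
\]
so $U(x)=\ell\,u(x,-\ell/2)+O(\e)$.

Outside the windows, $v(t,0)=\e a+O(\e^2)$. Each window is also a window of a copy of $N$, so \eqref{window} holds on it, except within $\sqrt\e$ of its ends. There we use $|v|\le C\e$. Hence
\[
\int_{x_*}^xv(t,0)\,dt=\e\int_{x_*}^x\big(a+g\,1_{\rm windows}\big)+O\big(\e^{3/2}(1+|x-x_*|)\big).
\]
By \eqref{drift} and the choice of the exits, the last integral is at most $C-c|x-x_*|$, on both sides of $x_*$. So there is a constant $c_0>0$ such that, for small $\e$,
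\begin{equation}\label{wide}
u(x,-\ell/2)-u(x_*,-\ell/2)\le C\e-c_0\e|x-x_*| .
\end{equation}

\step{Step 4: Decay along a tree.} For each window, join the axes of the two adjacent copies by the vertical segment through the midpoint of the window. Every point $(x,y)$ of this segment is the centre of an embedded disc of radius $c(\e+|y|)$. By \eqref{gradient}, the oscillation of $u$ on the segment is $O(\e\log(1/\e))$.

The axes and these segments form a metric tree $\mathscr T\subset\Sigma$. Let $s$ be the distance in $\mathscr T$ from the midpoint of the initial window. We follow the function $u+c_0\e s$ along a simple path starting at that point. The path passes alternately through copies of $W$ and of $N$, and it reaches the axis of each copy at the abscissa $x_*$. For small $\e$ we have the following bounds.
\begin{itemize}
\item On a vertical segment the function increases by at most $C\sqrt\e$.
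\item Along the axis of a copy of $W$ it increases by at most $C\e$, by \eqref{wide}.
\item Along the axis of a copy of $N$ it increases by at most $C\sqrt\e$, by \eqref{count} and \eqref{narrow}. If the path leaves this copy through an exit, the function decreases there by at least $\eta/2$.
\end{itemize}
Between two consecutive copies of $N$ the path meets two segments and one copy of $W$. For small $\e$, the loss $\eta/2$ exceeds the total increase on these three pieces. Hence $u+c_0\e s$ is bounded above on $\mathscr T$. We fix such an $\e$.

\step{Step 5: The disc.} We claim that there is a number $M$, which may depend on $\e$, such that on every copy
\[
|dG/d\zeta|\le M\big(1+\operatorname{dist}(\zeta,\text{tips of the copy})^{-1/2}\big).
\]
Away from the border this is \eqref{gradient}. Near the border over $L_j$, the function $G-G_j$ has bounded imaginary part and is real on the border. It continues by reflection, with the same bound, to a neighbourhood whose size does not depend on the point or on the copy. Here we use the coordinate $\sqrt{\zeta-\zeta_0}$ on the slit disc of radius $\tau$ about a tip $\zeta_0$, and the coordinate $\zeta$ elsewhere. The gradient estimate in these neighbourhoods proves the claim.

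It follows that the oscillation of $u$ on the vertical cross-sections of the copies is uniformly bounded. Each cross-section meets $\mathscr T$, and a bounded part of $\mathscr T$ meets only finitely many copies. By Step 4, the set $\{u\ge t\}$ is therefore compact in $\overline\Sigma$ for every $t\in\R$.

Define on $\overline\Sigma=\D\cup E$
\[
f=\big(e^{(G+i\zeta)/2},\,e^{(G-i\zeta)/2}\big).
\]
Since $y$ is bounded, $|f|\le Ce^{u/2}$. So $f$ extends continuously to $\overline\D$, with the value $0$ on $\T\setminus E$. We have $Q\circ f=e^G$ and $w\circ f=e^{-i\zeta}$. By \eqref{member2}, $f$ maps the border over $L_j$ into $P_j$, and it maps the axis of a copy of $W$ outside $X$. After multiplying $f$ by a small positive number, we have $f(\T)\subset K$.

Finally, let $R$ be a polynomial without zeros on $K$. As $K$ is contractible, $R\circ f$ has winding number zero on $\T$. Hence $R$ has no zero on $f(\D)$, and $K$ is not rationally convex.
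\end{proof}

\section{Further comments}\label{comments}
The obstruction persists in every dimension.

\begin{cor}
For every $n\ge2$, the convex triples of pairwise transverse totally real subspaces of dimension $n$ in $\C^n$ do not form a semialgebraic set.
\end{cor}

\begin{proof}
Let $n\geq3$ and consider the pairwise transverse subspaces $P_j\times e^{ij/2}\R^{n-2}$, $j=0,1,2$. Under the assumptions of Theorem \ref{disc}, the disc $(f,0)$ shows that they are not convex.

Under the assumptions of Proposition \ref{convexprop}, let $\nu$ be a compactly supported measure on their union which annihilates the polynomials. It still annihilates them after multiplication by any continuous function of $(z_1,z_2)$. Hence so does its restriction to the part lying over $P_j\setminus\{0\}$, and this restriction vanishes by the Weierstrass theorem. Thus $\nu$ is carried by the union of the subspaces $\{0\}\times e^{ij/2}\R^{n-2}$. On the $j$-th of these, $z_3^2+\dots+z_n^2$ has argument $j$. Two applications of Lemma \ref{kallin} give $\nu=0$, so the triple is convex.

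We conclude with the set $S_0$, as in the proof of Corollary \ref{main}.
\end{proof}

We turn to the last assertion of Theorem \ref{weinstock}. Say that $X$ \emph{bounds a surface of finite type} if there are a compact connected bordered Riemann surface $\overline S$ and a non-constant continuous map $f:\overline S\to\C^2$, holomorphic in the interior $S$, such that $f(\partial S)\subset X$ and $f$ has only finitely many zeros on $\partial S$. This allows any genus, any finite number of boundary curves, and finitely many corners at the origin. The hypotheses of the next proposition and of Theorem \ref{disc} hold together, for example when $a=1/10$, $b=1/5$ and $d=100$.

\begin{prop}
Suppose that $0<a<b$ and $d>4(b+2)/(b-a)$. Then, for all sufficiently small $\e$, the union of the planes \eqref{family} bounds no surface of finite type.
\end{prop}

\begin{proof}
Put $M=b+2$ and $\theta_j=\arg\lambda_j$. For small $\e$ we have $0=\theta_0<\theta_1<\theta_2\le M\e$, and $Q(X)$ lies in the closed sector $|\arg|\le M\e$. Suppose that $f$ is a map as in the definition. By the maximum principle, $Q\circ f$ takes its values in the same sector. It is not identically zero, so it has no zero in $S$. Thus $G=\log(Q\circ f)$ is holomorphic in $S$, and $|\Im G|\le M\e$.

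\step{Step 1: There are no corners.} Let $\xi$ be a coordinate in an upper half-disc, centred at a zero of $f$ on $\partial S$. Near $0$, the map $f$ sends the positive axis into some $P_j$ and the negative axis into some $P_k$. Define $\theta\in(0,\pi]$ by $\theta\equiv\theta_k-\theta_j\pmod\pi$. Choose coordinates in which $P_j=P(\tilde\lambda,0)$ and $P_k=P(\tilde\lambda',0)$. For $j\ne k$ we use Lemma \ref{pair}, and for $j=k$ we replace $z_2$ by $z_2-\mu_jz_1$. Let $\widetilde Q$ be the product of the new coordinates.

The function $\xi^{1-\theta/\pi}\,\widetilde Q(f(\xi))/\tilde\lambda$ is continuous, real on the real axis, and zero at $0$. By reflection it is $O(|\xi|)$. Since $|\widetilde Q|$ is comparable to $|z|^2$ on $P_j\cup P_k$, we get $Q(f(\xi))=O(|\xi|^{\theta/\pi})$ on the real axis. By the Phragm\'en--Lindel\"of principle this holds in the half-disc.

On the other hand, $|G'(it)|\le2M\e/t$ for small $t>0$. So $|Q(f(it))|$ is at least a positive multiple of $t^{2M\e}$. Hence $\theta\le2\pi M\e$, which for small $\e$ forces $k>j$.

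Thus, as we travel along a boundary curve in the positive direction, the index of the plane strictly decreases at every zero of $f$. The curve is closed, so there are no zeros.

\step{Step 2: A period relation.} Now each boundary curve is mapped into one set $P_j\setminus\{0\}$, and $f$ extends holomorphically across $\partial S$. The function $w\circ f$ is holomorphic and has no zero on $\overline S$. It is not constant, since otherwise $f(\partial S)$ would lie in one totally real plane and $f$ would be constant.

The number of preimages of a point under $w\circ f$ is constant on each component of the complement of the three circles. It is zero inside $\Gamma_0$ and outside $\Gamma_2$. For $j=1,2$, let $n_j$ be its value on the annulus $A_j$ between $\Gamma_{j-1}$ and $\Gamma_j$. Then $n_1+n_2>0$. The sum
\[
H_j(\omega)=\sum_{w(f(\xi))=\omega}G(\xi),
\]
taken with multiplicities, is a bounded holomorphic function on $A_j$, and $|\Im H_j|\le n_jM\e$.

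Let $\omega$ be a regular value lying on a circle $\Gamma_k$. An interior preimage of $\omega$ contributes to the sums on both sides of $\Gamma_k$, which is possible only for $k=1$. A boundary preimage contributes on one side, and there $\Im G=\Im G_k$. So, apart from finitely many points, the boundary values satisfy
\begin{gather*}
\Im H_1=0\ \text{ on }\Gamma_0,\qquad \Im H_2=n_2\,\Im G_2\ \text{ on }\Gamma_2,\\
\Im H_2-\Im H_1=(n_2-n_1)\theta_1\ \text{ on }\Gamma_1 .
\end{gather*}
By Cauchy's theorem in $A_1$, the mean of $\Im H_1$ on the unit circle $\Gamma_1$ is $0$. The mean of $\Im H_2$ on $\Gamma_1$ is therefore $(n_2-n_1)\theta_1$.

The points symmetric with respect to both $\Gamma_1$ and $\Gamma_2$ are $-\sigma$ and $-1/\sigma$, where $0<\sigma<1$ and $(\sigma+\e)(1/\sigma+\e)=|\lambda_2|^2$. This gives $\sigma+1/\sigma\ge2d$, so $\sigma\le1/d$. Apply Cauchy's theorem in $A_2$ with the coordinate $(\omega+\sigma)/(1+\sigma\omega)$. It shows that $H_2$ has the same mean on $\Gamma_1$ and on $\Gamma_2$, when each circle carries the harmonic measure at $-\sigma$ of the disc that it bounds.

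On $\Gamma_2$ this mean of $\Im H_2$ is $n_2\theta_2$, because $\Im G_2-\theta_2=-\arg(1-\e/\omega)$ is odd under conjugation. On $\Gamma_1$ the density of the harmonic measure differs from $1$ by at most $2\sigma/(1-\sigma)\le4/d$. Comparing the two means on $\Gamma_1$, we find
\[
n_1\theta_1+n_2(\theta_2-\theta_1)\le4n_2M\e/d .
\]
But $\theta_1>0$, and $\theta_2-\theta_1=\e(b-a)+O(\e^2)>4M\e/d$ for small $\e$. This contradicts $n_1+n_2>0$.
\end{proof}

\section{Appendix}
We prove the facts about two planes that were used above.

\begin{proof}[Proof of Lemma \ref{pair}]
Some M\"obius transformation takes the two disjoint circles to circles centred at $0$. It is induced by a matrix $T\in GL_2(\C)$. The images of the planes under $T$ are totally real, and they meet the $z_2$-axis only at $0$. So they have the form $P(\tilde\lambda,\tilde\mu)$ and $P(\tilde\lambda',\tilde\mu')$. Here $\tilde\mu=\tilde\mu'=0$, since these are the centres of the new circles.

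The real basis $(1,\lambda+\mu)$, $(i,-i\lambda+i\mu)$ of $P(\lambda,\mu)$ has determinant $-2i\lambda$. The determinant of any other real basis is a real multiple of this. Since $T$ multiplies determinants by $\det T$, both $\tilde\lambda/\lambda$ and $\tilde\lambda'/\lambda'$ are real multiples of $\det T$. This proves the congruence.

In the new coordinates, $z_1z_2/\tilde\lambda$ is positive on the first plane minus the origin, and it maps the second plane onto the ray through $\tilde\lambda'/\tilde\lambda$. If $\lambda'/\lambda\notin\R$, this ray does not contain $1$, and Lemma \ref{kallin} applies.
\end{proof}

When $\tilde\lambda'/\tilde\lambda>0$, the two planes bound the parts of the curves $z_1z_2=t\tilde\lambda$, $t>0$, which lie over the annulus between the circles. These are Weinstock's annuli. For two planes with disjoint circles, non-convexity thus requires one period to vanish exactly. A nearby third plane lets the period range over an interval, and the function $\Phi$ describes the ends of that interval.

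\end{document}
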